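\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Piv}{\mathrm{Piv}}

\title{Deterministic noise sensitivity of critical percolation: Majority dynamics, local observations, and cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini, Kalai, and Schramm (1999) proved that crossing events in critical planar percolation decorrelate when a small random set of variables is resampled. Camia, Newman, and Sidoravicius (2004) showed that, in contrast, a deterministic automaton very close to majority dynamics leaves macroscopic interfaces intact. We determine how deterministic local rules affect the crossing of an $n\times n$ box of the triangular lattice in three settings: (1) after any fixed positive number of steps of majority dynamics, the conditional probability that the initial configuration had a crossing has variance of order exactly $n^{-1/2}$, so that one step already erases the crossing event; (2) the output of an arbitrary local rule, together with the colors near the boundary, either determines the crossing event or is asymptotically independent of it; and (3) every monotone or reversible cellular automaton either asymptotically preserves the crossing event, up to an exchange of colors, or decorrelates it at a polynomial rate. Our proofs rest on a superconcentration estimate for conditional connection probabilities, and need no box-crossing estimate for the output of the rule or for the conditional law of its input.
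\end{abstract}

\tableofcontents

\section{Introduction}

The large-scale connections of critical planar percolation depend delicately on its smallest details. Benjamini, Kalai, and Schramm \cite{BKS} made this precise by showing that the event of crossing a large box is \emph{noise sensitive}: after any fixed fraction of the variables is resampled, the old and new crossing events are asymptotically independent. Quantitative and then sharp versions followed in \cite{SS,GPS}, and \cite{BGS} studied perturbations that exchange variables at random. See \cite{GS} for an account of this theory.

In all of these results the perturbation brings in fresh randomness. Suppose instead that every site of the triangular lattice adopts, once and simultaneously, the majority color among itself and its six neighbors. Are the crossing events before and after this step asymptotically independent? This problem of \emph{deterministic noise sensitivity} is not ours; as we recall it, it is due to Benjamini and appears among the open problems of \cite{GS}.

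The closest results we know of point the other way. Camia, Newman, and Sidoravicius \cite{CNS} considered a rule that agrees with majority except in one situation: a site with exactly two agreeing neighbors keeps its color if those two are not adjacent. They proved that this rule, iterated any number of times, does not move macroscopic interfaces at all. Camia \cite{Cam} proved that monotonic nonessential enhancements likewise preserve the scaling limit. Amir and Baldasso \cite{AB} studied percolation under asynchronous majority dynamics on the square lattice, and pointed out that the triangular lattice is different because infinite clusters need not survive the dynamics.

Here is a reason to expect decorrelation. A box of side $n$ has about $n^{3/4}$ pivotal sites, and some of them should lie on short black segments of width one. Majority erases such a segment and forgets whether it had a gap. The difficulty is that the forgotten sites are selected by the configuration itself. Given everything else, we have percolation in a random environment where nearly all sites are frozen, and it is not clear that any macroscopic randomness remains.

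\paragraph{Overview of main results}
First, we answer the question above. The initial crossing event is asymptotically independent of the \emph{entire} configuration after one step of majority dynamics, and we find the order of the remaining dependence. Second, we show that no local observation of percolation gives partial information about the crossing: it gives all of it or asymptotically none. Third, we show that for monotone or reversible automata, the behavior found in \cite{CNS} and the behavior of majority are the only two possibilities.

\paragraph{Overview of proof techniques}
We view a conditional connection probability as a function of the environment. Its Dirichlet form is bounded, because the effect of changing the environment can be compared with the effect of a forgotten site. Its influences are also small, because they are controlled by those of ordinary percolation. A variance identity and hypercontractivity then force the function to be nearly constant. This gives only a logarithmic rate, which we improve to the sharp one by applying it to four-arm events at every scale.

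\subsection{Main results}

We realize the triangular lattice as $\ZZ^2$, with $x$ adjacent to $x\pm(1,0)$, $x\pm(0,1)$, and $x\pm(1,-1)$. Throughout, $\omega$ is uniformly distributed on $\Omega=\{-1,1\}^{\ZZ^2}$, and we call $1$ \emph{black} and $-1$ \emph{white}. Let $\Lambda_n=[0,n)^2$, and let $f_n(\omega)$ be the indicator that a black path in $\Lambda_n$ joins its left and right sides. By duality, $f_n(\omega)=0$ exactly when a white path joins the top and bottom, and so $\EE f_n=1/2$.

\begin{definition}[Local rule]
A \emph{local rule of range $r\geq1$} is a map $\Phi:\Omega\to\Sigma^{\ZZ^2}$, for a finite set $\Sigma$, that commutes with translations and for which $(\Phi\omega)(x)$ depends only on the colors in $x+[-r,r]^2$. If $\Sigma=\{-1,1\}$, we call $\Phi$ an \emph{automaton}. An automaton is \emph{monotone} if it preserves the coordinatewise order and \emph{reversible} if it is bijective.
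\end{definition}

\subsubsection{Majority dynamics}

Let $M$ be the automaton for which $(M\omega)(x)$ is the majority color among $x$ and its six neighbors.

\begin{theorem}\label{thm:majority}
There are constants $C>0$ and, for each $t\geq1$, $c_t>0$ such that, for all sufficiently large $n$,
\[ c_t\, n^{-1/2}\leq \Var\big(\EE[f_n(\omega)\mid M^t\omega]\big)\leq C n^{-1/2}. \]
In particular, $|\Cov(f_n(\omega),f_n(M^t\omega))|=O(n^{-1/4})$, uniformly in $t\geq1$.
\end{theorem}
\noindent
Equivalently, the largest correlation between $f_n(\omega)$ and any function of $M^t\omega$ is of order $n^{-1/4}$. The proof shows that the number of black sites of $M^t\omega$ in $\Lambda_n$ achieves this order.

\subsubsection{General local observations}

For a local rule $\Phi$ of range $r$, let $\Lambda_n^\circ=[2r,n-2r)^2$. Let $\sO_n$ be the $\sigma$-algebra generated by $\Phi\omega$ and the colors outside $\Lambda_n^\circ$.

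\begin{theorem}\label{thm:observation}
For every local rule $\Phi$, exactly one of the following holds.
\begin{enumerate}
\item For every $n$, any two configurations that agree outside $\Lambda_n^\circ$ and have the same image under $\Phi$ have the same value of $f_n$.
\item $\Var(\EE[f_n(\omega)\mid\sO_n])=O(n^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{remark}[Role of the boundary]
Some information besides $\Phi\omega$ is needed in the first alternative. The rule that records which neighbors of a site agree with it determines $\omega$ only up to a global exchange of colors, and so does not determine $f_n(\omega)$. The boundary colors alone carry asymptotically no information, as one sees by taking $\Phi$ constant.
\end{remark}

\subsubsection{Monotone and reversible automata}

A reversible automaton forgets nothing, so it falls in the first case of Theorem~\ref{thm:observation}. It may nonetheless move information to places where it is irrelevant to crossings.

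\begin{theorem}\label{thm:automata}
For every monotone or reversible automaton $\Phi$, one of the following holds.
\begin{enumerate}
\item There is $\sigma\in\{-1,1\}$ such that $\PP(f_n(\Phi\omega)=f_n(\sigma\omega))\to1$. If $\Phi$ is monotone, then $\sigma=1$.
\item $|\Cov(f_n(\omega),f_n(\Phi\omega))|=O(n^{-1/4})$.
\end{enumerate}
\end{theorem}
\noindent
We do not claim that the exponent $1/4$ is optimal for the covariance of two crossing events. We also leave the following open.

\begin{question}
Does the dichotomy of Theorem~\ref{thm:automata} hold for every automaton?
\end{question}

\subsection{Proof techniques}

All three upper bounds come from one statement, which does not mention a local rule.

\begin{definition}[Switch]
A \emph{switch} is a pair $(\pi^-,\pi^+)$ of colorings of a square box $Q$ such that:
\begin{enumerate}
\item $\pi^-$ and $\pi^+$ agree on the perimeter $\partial Q$, which they divide into four monochromatic arcs of alternating colors;
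\item a black path joins the two black arcs in $\pi^+$, and a white path joins the two white arcs in $\pi^-$.
\end{enumerate}
\end{definition}

Given a switch, tile $\ZZ^2$ by translates of $Q$, which we call \emph{blocks}. For a block $b$, let $\xi_b$ record the coloring of $b$, except that $\pi^-$ and $\pi^+$ are recorded as the same symbol. We call $\sG=\sigma(\xi_b: b\text{ a block})$ the \emph{environment}. Let $\sG_n$ be generated by $\sG$ and the colors in all blocks not contained in $\Lambda_n$.

\begin{theorem}\label{thm:switch}
For every switch there is $C>0$ such that $\Var(\EE[f_n\mid\sG_n])\leq Cn^{-1/2}$ for all $n$.
\end{theorem}

Given $\sG$, the remaining randomness is one fair sign $\varepsilon_b$ for each block colored $\pi^\pm$. For any event $E$, Bessel's inequality gives
\[ \sum_b \EE[\mathbf 1_E\,\varepsilon_b\mid\sG]^2\leq1. \]
For a connection event, a bounded modification turns any pivotal block into a pivotal switch. The display then bounds the Dirichlet form of $\PP(E\mid\sG)$ as a function of $\omega$. The Poincar\'e inequality would give only the useless conclusion $\Var(\PP(E\mid\sG))=O(1)$. Hypercontractivity gains a logarithm, as in the work of Talagrand \cite{Tal} and in Chatterjee's theory of superconcentration \cite{Cha}, and any gain is enough to start a multiscale argument.

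\paragraph{Comparison with previous techniques}
The results of \cite{GPS} allow the resampled set of sites to be prescribed, but not to depend on the configuration. Theorem~\ref{thm:switch} is closer to the theorem of Ahlberg, Griffiths, Morris, and Tassion \cite{AGMT} that crossings in Voronoi percolation are asymptotically independent of the tessellation. The idea of bounding the variance of a conditional probability by squared conditional influences is theirs. They make this sum small using a box-crossing property of the conditional law, which we do not have at the outset; hypercontractivity takes its place. Our Proposition~\ref{prop:four-arm} and its use in Section~\ref{sec:switch} parallel the quantitative results of Vanneuville \cite{Van} for that model. The bounded modification is of the kind introduced by Aizenman and Grimmett \cite{AG}. As \cite{BBR} showed, such modifications require care, so we give ours in full.

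\subsection{Organization}

Section~\ref{sec:prelim} collects variance identities and arm estimates. Section~\ref{sec:super} proves the superconcentration estimate, and Section~\ref{sec:four} applies it to four-arm events. We prove Theorem~\ref{thm:switch} in Section~\ref{sec:switch} and deduce Theorems~\ref{thm:majority}, \ref{thm:observation}, and~\ref{thm:automata} in Section~\ref{sec:rules}. The appendices contain two deterministic planar arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Until Section~\ref{sec:rules} we fix a switch. Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on it.

We index blocks by $\ZZ^2$ and measure distances between them by the $\ell^\infty$ distance of their indices. For real $u\geq0$, let $D(b,u)$ be the union of the blocks at distance at most $u$ from $b$. The \emph{annulus} $(b;u,v)$ is $D(b,v)\setminus D(b,u)$, and its \emph{hole} is $D(b,u)$. Its outer boundary is the perimeter of $D(b,v)$, and its inner boundary is the set of its sites adjacent to the hole. An \emph{arm} is a monochromatic path in the annulus joining the two boundaries.

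Let $A(b;u,v)$ be the event that there are four disjoint arms of alternating colors. Arm events in empty annuli hold by convention. We write
\[ a(u,v)=\PP(A(0;u,v)),\qquad \tilde a(u,v)=\EE\big[\PP(A(0;u,v)\mid\sG)^2\big],\qquad \tilde a(v)=\tilde a(0,v). \]
A block $b$ is \emph{pivotal} for an event $E$ if, with all other colors kept fixed, $E$ holds for some coloring of $b$ and fails for another. This event, $\Piv_b(E)$, depends only on the colors outside $b$.

\subsection{Variance identities}

For a function $g$ of finitely many colors, let $\nabla_yg$ be its value with $y$ black minus its value with $y$ white. Let $T_\rho$ be the Markov operator that independently keeps each color with probability $\rho$ and otherwise resamples it.

\begin{lemma}[Covariance identity and hypercontractivity; see \cite{Cha,OD}]\label{lem:identity}
For functions $g,h$ of finitely many colors,
\begin{equation}\label{eq:identity}
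\Cov(g,h)=\frac14\sum_y\int_0^1\EE[\nabla_yg\cdot T_\rho\nabla_yh]\,d\rho.
\end{equation}
Moreover, with $\theta=(1-\rho)/(1+\rho)$,
\begin{equation}\label{eq:hyper}
\EE[h\cdot T_\rho h]\leq\|h\|_{1+\rho}^2\leq\|h\|_1^{2\theta}\|h\|_2^{2(1-\theta)}.
\end{equation}
\end{lemma}
\noindent
The identity follows by expanding in the Fourier--Walsh basis. The two bounds in \eqref{eq:hyper} are the Bonami--Beckner and H\"older inequalities.

We call a $\sigma$-algebra \emph{blockwise} if it is generated by one function of the colors of each block. Both $\sG$ and $\sG_n$ are blockwise.

\begin{lemma}[Blockwise conditioning]\label{lem:blockwise}
Let $\sH$ be blockwise, and let $E$ depend on finitely many blocks.
\begin{enumerate}
\item Recoloring $b$ changes $\PP(E\mid\sH)$ by at most $\PP(\Piv_b(E)\mid\sH)$.
\item Order the blocks on which $E$ depends, and let $\sH_{<b}$ be the part of $\sH$ generated by the blocks preceding $b$. Then
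\[ \Var(\PP(E\mid\sH))\leq\sum_b\EE\big[\PP(\Piv_b(E)\mid\sH_{<b})^2\big]\leq\sum_b\EE\big[\PP(\Piv_b(E)\mid\sH)^2\big]. \]
\item If $E\subseteq E_1\cap\dots\cap E_k$, where the $E_i$ depend on disjoint sets of blocks, then
\[ \EE\big[\PP(E\mid\sH)^2\big]\leq\prod_{i=1}^k\EE\big[\PP(E_i\mid\sH)^2\big], \]
and the $i$th factor is at most $\PP(E_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks remain independent given $\sH$. For the first claim, couple the two conditional laws to agree outside $b$; the outcomes of $E$ then differ only on $\Piv_b(E)$. The same coupling bounds the increment at $b$ of the Doob martingale by $\PP(\Piv_b(E)\mid\sH_{<b})$. Orthogonality of the increments and Jensen's inequality give the second claim. For the third, $\PP(E\mid\sH)\leq\prod_i\PP(E_i\mid\sH)$, and the factors are independent and lie in $[0,1]$.
\end{proof}

\subsection{Arm estimates}

\begin{theorem}[\cite{Kes,SW,Nol,DGLZ}]\label{thm:arms}
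Let $0\leq u\leq v$ and $\lambda=(1+u)/(1+v)$.
\begin{enumerate}
\item $a(u,v)\asymp\lambda^{5/4}$.
\item The probability that $(b;u,v)$ contains an arm is $O(\lambda^c)$.
\item Fix a horizontal or vertical half-plane whose boundary meets $D(b,u)$. The probability that $(b;u,v)$ contains, inside this half-plane, two arms of different colors is $O(\lambda)$. For three disjoint arms of alternating colors it is $O(\lambda^2)$.
\item $\PP(\nabla_yf_n=1)\asymp n^{-5/4}$, uniformly over $y\in[n/4,3n/4]^2$.
\end{enumerate}
\end{theorem}
\noindent
The exponent $5/4$ is from \cite{SW}, and the estimate up to constants for fixed inner radius is from \cite{DGLZ}. Parts 1 and 4 follow from it by quasi-multiplicativity and separation of arms \cite{Kes,Nol}. Parts 2 and 3 are the one-arm bound from Russo--Seymour--Welsh theory and the universal half-plane estimates; see \cite{Nol}.

We will consider pivotal blocks for three kinds of events, each with a \emph{domain} and a set of \emph{marked points}.
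\begin{itemize}
\item[(i)] The crossing event $\{f_n=1\}$. The domain is $\Lambda_n$, and its corners are marked.
\item[(ii)] A \emph{connection event}: a given arc $I$ of the outer boundary of $(0;R,KR)$ is reached by an arm of a given color. Here $R\geq1$ and $K\geq2$ are integers. The domain is this annulus, and the endpoints of $I$ and the corners of the inner boundary are marked.
\item[(iii)] The event $A(0;0,R)$. The domain is $(0;0,R)$, and its whole inner boundary is marked.
\end{itemize}

\begin{lemma}[Arms around a pivotal block]\label{lem:pivotal}
Suppose $b$ is pivotal for an event of one of these kinds.
\begin{enumerate}
\item If $D(b,v)$ lies in the domain, then $A(b;0,v)$ holds.
\item Suppose the boundary of the domain meets $D(b,v)$ in a single arc, which meets $D(b,u)$ and contains no marked point. Then $(b;u,v)$ contains three alternating arms in a half-plane as in Theorem~\ref{thm:arms}, determined by $b$ and the domain.
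\item In case (i), if $D(b,v)$ has side less than $n/2$, then $(b;u,v)$ contains arms of both colors inside $\Lambda_n$.
\end{enumerate}
\end{lemma}
\noindent
This is standard; we include the argument in Appendix~\ref{app:pivotal}.

\section{Superconcentration of conditional connection probabilities}\label{sec:super}

In this section $K$ is fixed, and constants may depend on it but not on $R$ or $I$. We first show that a pivotal block can be turned into a pivotal switch.

\begin{lemma}[Bounded modification]\label{lem:surgery}
There is an integer $\ell$, depending only on the switch, with the following property. Let $E$ be a black connection event whose domain contains $D(b,\ell)$. If $b$ is pivotal for $E$, then $D(b,\ell)\setminus b$ can be recolored so that $E$ holds when $b$ is colored $\pi^+$ and fails when $b$ is colored $\pi^-$.
\end{lemma}
\noindent
The proof is in Appendix~\ref{app:surgery}.

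\begin{lemma}\label{lem:influences}
For a connection event $E$, the random variables $p_b=\PP(\Piv_b(E)\mid\sG)$ satisfy
\[ \sum_b(\EE p_b)^2\lesssim R^{-c},\qquad\sum_b\EE[p_b^2]\lesssim1. \]
\end{lemma}

\begin{proof}
Exchanging the colors replaces the switch by the switch $(-\pi^+,-\pi^-)$, so we may assume that $E$ is a black connection event.

For a block $b$ in the domain, let $s\geq1$ be its distance to the nearest block outside the domain. Let $d$ be the larger of $s$ and its distance to the nearest block containing a marked point. If $b$ is pivotal, Lemma~\ref{lem:pivotal} gives four arms in $(b;0,s/2)$ and three half-plane arms in $(b;2s,cd)$, for a small constant $c$. There is also an arm in $(b;d,R/3)$, since with $b$ black some black path through $b$ joins the two boundaries of the domain. These three annuli are disjoint, so
\begin{equation}\label{eq:annealed}
\EE p_b\lesssim s^{-5/4}(s/d)^2(d/R)^c.
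\end{equation}
We group the blocks by the dyadic scales of $s$ and $d$. There are $O(sd)$ blocks in each group, and $s\leq d\lesssim R$. Decreasing the exponent $c$ so that $c<1/4$, we obtain
\[ \sum_b(\EE p_b)^2\lesssim\sum_{s\leq d\text{ dyadic}}s^{5/2}d^{-3}(d/R)^{2c}\lesssim R^{-2c}, \]
which is the first bound.

For the second bound, the blocks with $s\leq\ell$ contribute $O(\sum_{d\text{ dyadic}}d\cdot d^{-2})=O(1)$, by \eqref{eq:annealed} and $p_b^2\leq p_b$. For the other blocks, let $\varepsilon_b=\pm1$ if $b$ is colored $\pi^\pm$ and $\varepsilon_b=0$ otherwise, and set $J_b=\EE[\mathbf 1_E\,\varepsilon_b\mid\sG]$. Given $\sG$, the nonzero $\varepsilon_b$ are independent fair signs, so $\sum_bJ_b^2\leq1$ by Bessel's inequality. It remains to prove that
\begin{equation}\label{eq:compare}
\EE[p_b^2]\lesssim\EE[J_b^2]\quad\text{whenever }s>\ell.
\end{equation}

By planarity, a black path in $\pi^-$ between two perimeter sites has both ends on the same arc, so it can be rerouted along that arc. Thus replacing $\pi^-$ by $\pi^+$ cannot destroy $E$, and on the event $\{\varepsilon_b\neq0\}$,
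\[ J_b=\tfrac12\,\PP(E\text{ holds with }\pi^+\text{ in }b\text{ and fails with }\pi^-\text{ in }b\mid\sG). \]
Write $N=D(b,\ell)$. For a coloring $\zeta$ of $N\setminus b$, let $P_\zeta$ be the event that $E$ holds when $N$ is colored $(\zeta,\pi^+)$ and fails when it is colored $(\zeta,\pi^-)$. This event depends only on the colors outside $N$. Lemma~\ref{lem:surgery} gives $p_b\leq\sum_\zeta\PP(P_\zeta\mid\sG)$, a sum with a bounded number of terms.

Let $G_\zeta\in\sG$ be the event that the environment in $N$ is that of $(\zeta,\pi^+)$. On $G_\zeta$, the coloring of $N\setminus b$ equals $\zeta$ with conditional probability at least $2^{-(2\ell+1)^2}$, independently of $P_\zeta$. Hence $J_b\gtrsim\mathbf 1_{G_\zeta}\PP(P_\zeta\mid\sG)$. The event $G_\zeta$ has probability bounded below and is independent of $\PP(P_\zeta\mid\sG)$. Therefore $\EE[\PP(P_\zeta\mid\sG)^2]\lesssim\EE[J_b^2]$ for each $\zeta$, which proves \eqref{eq:compare}.
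\end{proof}

\begin{prop}\label{prop:super}
Let $R\geq2$, and let $F$ be a Boolean combination of $k$ connection events in $(0;R,KR)$. Then
\[ \Var(\PP(F\mid\sG))\lesssim\frac{k^2}{\log R}. \]
\end{prop}

\begin{proof}
View $q=\PP(F\mid\sG)$ as a function of the colors in the annulus. A block that is pivotal for $F$ is pivotal for one of the $k$ connection events. By Lemma~\ref{lem:blockwise}, for $y\in b$ the quantity $|\nabla_yq|$ is therefore at most the sum of the $k$ corresponding variables $p_b$. Lemma~\ref{lem:influences} gives
\[ \sum_y\|\nabla_yq\|_1^2\lesssim k^2R^{-c},\qquad\sum_y\|\nabla_yq\|_2^2\lesssim k^2. \]
We apply \eqref{eq:identity}, then \eqref{eq:hyper}, and then H\"older's inequality to the sum over $y$. Since $\theta\geq(1-\rho)/2$,
\[ \Var(q)\leq\frac14\int_0^1\Big(\sum_y\|\nabla_yq\|_1^2\Big)^{\theta}\Big(\sum_y\|\nabla_yq\|_2^2\Big)^{1-\theta}d\rho\lesssim k^2\int_0^1R^{-c(1-\rho)/2}\,d\rho\lesssim\frac{k^2}{\log R}. \qedhere \]
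\end{proof}

\section{Conditional four-arm probabilities}\label{sec:four}

Jensen's inequality gives $a^2\leq\tilde a\leq a$. We now show that the lower bound is the correct order, first for annuli of fixed aspect ratio and then across all scales.

\begin{lemma}\label{lem:one-scale}
For each integer $K\geq2$, we have $\tilde a(R,KR)-a(R,KR)^2\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Write $A=A(0;R,KR)$, so that the difference in question is $\Var(\PP(A\mid\sG))$. Divide the outer boundary into $L$ arcs of nearly equal length. Let $F$ be the event that some four distinct arcs, in cyclic order, are reached by arms that are respectively black, white, black, and white. Then $F\subseteq A$, and $F$ is a Boolean combination of $2L$ connection events.

On $A$, at least four interfaces cross the annulus. Each has a black arm on one side and a white arm on the other, and these end at adjacent sites of the outer boundary. If the four endpoints are separated by at least three arc lengths, then $F$ holds. Otherwise two of the interfaces end close together. They then produce three alternating half-plane arms from scale $O(R/L)$ to scale $R/2$ around one of the $L$ division points. Theorem~\ref{thm:arms} and a union bound give $\PP(A\setminus F)\leq C_K/L$ for $R\geq L$. By Proposition~\ref{prop:super},
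\[ \Var(\PP(A\mid\sG))\leq2\,\Var(\PP(F\mid\sG))+2\,\PP(A\setminus F)\leq C_K\Big(\frac{L^2}{\log R}+\frac1L\Big). \]
Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{prop}\label{prop:four-arm}
We have $\tilde a(R)\lesssim(1+R)^{-5/2}$.
\end{prop}

\begin{proof}
We first obtain a slightly worse exponent. By Theorem~\ref{thm:arms}, $a(R,KR)^2\leq CK^{-5/2}$ for all $R\geq1$, with $C$ independent of $K$. Fix $K$ with $CK^{-5/2}<K^{-12/5}$. By Lemma~\ref{lem:one-scale}, there is an integer $R_0$ such that $\tilde a(R,KR)\leq K^{-12/5}$ for all integers $R\geq R_0$. Applying the third part of Lemma~\ref{lem:blockwise} to the disjoint annuli $(0;K^iR_0,K^{i+1}R_0)$ gives
\begin{equation}\label{eq:apriori}
\tilde a(R)\lesssim(1+R)^{-12/5}.
\end{equation}

Now let $R$ be a large integer and $A=A(0;0,R)$. Order the blocks by their distance from $0$, and let $\sG_{\leq j}$ be the environment in $D(0,j)$. Writing $j=j(b)$ for the distance from $b$ to $0$, the second part of Lemma~\ref{lem:blockwise} and Jensen's inequality give
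\[ \tilde a(R)-a(0,R)^2\leq\sum_b e_b,\qquad e_b=\EE\big[\PP(\Piv_b(A)\mid\sG_{\leq j})^2\big]. \]
If $b$ is pivotal, then $A$ holds for some coloring of $b$. Hence four alternating arms cross every subannulus centered at $0$ that avoids $b$.

\emph{Case 1: $j\leq R/2$.} By this observation and Lemma~\ref{lem:pivotal},
\[ \Piv_b(A)\subseteq A(0;0,j/3)\cap A(b;0,j/3)\cap A(0;2j,R). \]
The three annuli are disjoint, and the last event is independent of $\sG_{\leq j}$. Therefore
\[ e_b\leq\tilde a(j/3)^2\,a(2j,R)^2\lesssim j^{-24/5}(j/R)^{5/2}. \]
There are $8j$ blocks at distance $j$, so these blocks contribute $O(R^{-5/2}\sum_jj^{-13/10})=O(R^{-5/2})$.

\emph{Case 2: $j>R/2$.} Let $s=R+1-j$, so that $1\leq s\leq j$. A pivotal block gives four arms in $(0;0,j/3)$, four arms in $(b;0,s/3)$, and three half-plane arms in $(b;2s,j/3)$. These annuli are again disjoint, so
\[ e_b\lesssim R^{-12/5}\,s^{-12/5}(s/R)^2. \]
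There are $O(R)$ blocks for each $s$, so these blocks contribute $O(R^{-17/5}\sum_{s\leq R}s^{-2/5})=O(R^{-14/5})$.

Both contributions are $O(R^{-5/2})$, and so is $a(0,R)^2$.
\end{proof}

\section{Independence from the environment: Proof of Theorem~\ref{thm:switch}}\label{sec:switch}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Let $b$ be a block meeting $\Lambda_n$. Let $s$ be the larger of $1$ and its distance to the nearest block not contained in $\Lambda_n$. Let $d$ be the larger of $s$ and its distance to the nearest block containing a corner of $\Lambda_n$. If $b$ is pivotal for the crossing event, then for a small constant $c$, Lemma~\ref{lem:pivotal} gives:
\begin{itemize}
\item four alternating arms in $(b;0,s/2)$;
\item three alternating half-plane arms in $(b;2s,cd)$;
\item two half-plane arms of different colors in $(b;2d,cn)$.
\end{itemize}
The first annulus consists of blocks contained in $\Lambda_n$, where $\sG_n$ and $\sG$ record the same information. We use the third part of Lemma~\ref{lem:blockwise}, bounding the first factor by Proposition~\ref{prop:four-arm} and the other two by unconditional probabilities:
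\[ \EE\big[\PP(\Piv_b(\{f_n=1\})\mid\sG_n)^2\big]\lesssim s^{-5/2}\,(s/d)^2\,(d/n). \]
There are $O(sd)$ blocks with given dyadic scales $s\leq d\lesssim n$. The second part of Lemma~\ref{lem:blockwise} now gives
\[ \Var(\EE[f_n\mid\sG_n])\lesssim\sum_{\substack{s\leq d\lesssim n\\ \text{dyadic}}}\frac{s^{1/2}}{n}\lesssim n^{-1/2}. \qedhere \]
\end{proof}

\section{Sensitivity under local rules}\label{sec:rules}

It remains to find a suitable switch for each rule. Given a switch, an \emph{extension} is a pair $\omega^\pm\in\Omega$ that equal $\pi^\pm$ on $Q$ and agree elsewhere. A local rule $\Phi$ \emph{hides} the switch if $\Phi\omega^+=\Phi\omega^-$ for every extension. In that case $\Phi\omega$ is $\sG_n$-measurable, because two configurations that $\sG_n$ does not distinguish differ by finitely many exchanges of $\pi^-$ and $\pi^+$.

\subsection{Majority dynamics: Proof of Theorem~\ref{thm:majority}}

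\begin{proof}[Proof of Theorem~\ref{thm:majority}]
On $Q=[-2,2]^2$, let $\pi^+$ be black exactly on the middle row. Obtain $\pi^-$ from it by making the origin white. This is a switch. The color of the origin affects $M\omega$ only at the origin and its six neighbors. For each of these sites, the seven sites polled lie in $Q$, and at most three of them lie in the middle row. The outcome is thus white in both cases, and $M$ hides the switch. Since $M^t\omega$ is a function of $M\omega$, the upper bound follows from Theorem~\ref{thm:switch}. The covariance bound then follows from the Cauchy--Schwarz inequality.

For the lower bound, let $g_x=(M^t\omega)(x)$. The function $g_0$ is increasing and nonconstant, and depends on at most $(2t+1)^2$ colors. Fix $y_0$ such that $\nabla_{y_0}g_0$ is not identically zero. For $\rho\leq1/2$, the operator $T_\rho$ produces any prescribed pattern on these sites with probability at least $4^{-(2t+1)^2}$. Hence $T_\rho\nabla_{x+y_0}g_x\geq4^{-(2t+1)^2}$ pointwise. Every term of \eqref{eq:identity} is nonnegative for increasing functions, so, with constants now depending on $t$,
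\[ \Cov(f_n,g_x)\gtrsim\PP(\nabla_{x+y_0}f_n=1). \]
By Theorem~\ref{thm:arms}, the sum $S=\sum_{x\in\Lambda_n}g_x$ satisfies $\Cov(f_n,S)\gtrsim n^{3/4}$. The $g_x$ have finite range of dependence, so $\Var(S)\lesssim n^2$. Since $S$ is a function of $M^t\omega$,
\[ \Var\big(\EE[f_n\mid M^t\omega]\big)\geq\frac{\Cov(f_n,S)^2}{\Var(S)}\gtrsim n^{-1/2}. \qedhere \]
\end{proof}

\subsection{Local observations: Proof of Theorem~\ref{thm:observation}}

\begin{proof}[Proof of Theorem~\ref{thm:observation}]
In the first alternative the variance equals $1/4$, so the two are exclusive. Suppose the first fails. Then for some $m$ there are configurations $\omega^\pm$ that agree outside $\Lambda_m^\circ$ and satisfy $\Phi\omega^+=\Phi\omega^-$, $f_m(\omega^+)=1$, and $f_m(\omega^-)=0$.

No translate of $[-r,r]^2$ meets both $\Lambda_m^\circ$ and the complement of $\Lambda_m$. The identity $\Phi\omega^+=\Phi\omega^-$ therefore survives any common recoloring outside $\Lambda_m$. Let $Q=[-1,m]^2$. Define $\pi^\pm$ to equal $\omega^\pm$ on $\Lambda_m$, to be black on $\{-1,m\}\times[0,m)$, and to be white on the rest of $\partial Q$. This is a switch hidden by $\Phi$.

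In a block contained in $\Lambda_n$, the sites where $\pi^-$ and $\pi^+$ differ lie in $\Lambda_n^\circ$. The colors outside $\Lambda_n^\circ$ are thus also $\sG_n$-measurable. Hence $\sO_n\subseteq\sG_n$, and Theorem~\ref{thm:switch} gives the second alternative.
\end{proof}

\subsection{Monotone and reversible automata: Proof of Theorem~\ref{thm:automata}}

A reversible automaton hides no switch, so we use a weaker notion. An automaton $\Phi$ \emph{screens} a switch if, for every extension, the sites where $\Phi\omega^+$ and $\Phi\omega^-$ differ are surrounded by a circuit in $Q$ that is monochromatic in both images.

A black crossing of a box containing $Q$ cannot enter a white circuit, and can be rerouted along a black one. So if $\Phi$ screens a switch, then $f_n(\Phi\omega)$ is $\sG_n$-measurable, and Theorem~\ref{thm:switch} gives
\begin{equation}\label{eq:screen}
|\Cov(f_n(\omega),f_n(\Phi\omega))|\leq\Var(\EE[f_n\mid\sG_n])^{1/2}\lesssim n^{-1/4}.
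\end{equation}

\begin{lemma}\label{lem:barrier}
Let $\Phi$ be an automaton of range $r$ that fixes the all-white configuration. Suppose that for some $n$ there is a configuration $\eta$ such that:
\begin{enumerate}
\item $\eta$ has finitely many black sites, all in the strip $[-r,n+r)\times\ZZ$;
\item a black path $\gamma$ of $\eta$ joins the two sides of this strip;
\item $\Phi\eta$ has a white path in $[0,n)\times\ZZ$ that goes to infinity both upward and downward.
\end{enumerate}
Then $\Phi$ screens a switch.
\end{lemma}

\begin{proof}
Place two translates of the colored strip far apart, so that the right end of the first copy of $\gamma$ is level with the left end of the second. Join these two ends by a horizontal black segment, and extend the two outer ends by horizontal black rays. Color everything else white, and call the result $\omega^+$. Obtain $\omega^-$ by making white a site $z$ in the middle of the joining segment.

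The new black sites are more than $r$ columns away from the two translates of $[0,n)\times\ZZ$. So both $\Phi\omega^+$ and $\Phi\omega^-$ contain the two translates of the white path. All sufficiently high and low rows are also white in both images. Together these contain a white circuit surrounding $z+[-r,r]^2$, and the two images agree outside $z+[-r,r]^2$.

Take a square $Q$ whose interior contains the $r$-neighborhood of this circuit and the black sites of both strips. Let $\pi^\pm$ be the restrictions of $\omega^\pm$ to $Q$. The perimeter has exactly two black sites, one on each ray. They are joined by a black path in $\pi^+$, while the column of $z$ is white in $\pi^-$. Thus $(\pi^-,\pi^+)$ is a switch. Colors outside $Q$ do not affect the image on the circuit, so the switch is screened.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automata}]
The second alternative is trivial for constant $\Phi$. By \eqref{eq:screen}, we may therefore assume that $\Phi$ is nonconstant and screens no switch.

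A nonconstant monotone automaton fixes both constant configurations, and a reversible one either fixes or exchanges them. If it exchanges them, we replace $\Phi$ by $\omega\mapsto\Phi(-\omega)$, which also screens no switch; this is the case $\sigma=-1$. So assume that both are fixed. In the reversible case, $\Phi^{-1}$ is continuous by compactness and commutes with translations, so it is also a local rule. We then choose $r$ to be a range for both.

Let $B_n$ be the event that a black path crosses $[-r,n+r)\times[r,n-r)$ from left to right. We claim that $f_n(\Phi\omega)=1$ for every $\omega\in B_n$. Suppose not. Then some $\omega$ has such a black crossing $\gamma$, while $\Phi\omega$ has a white top-to-bottom crossing $\delta$ of $\Lambda_n$. Let $V$ be the union of the two vertical rays outside $\Lambda_n$ that continue $\delta$ from its endpoints. Every site of $V$ is more than $r$ rows away from $\gamma$. We construct $\eta$ as in Lemma~\ref{lem:barrier}, which is a contradiction.

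\emph{Case 1: $\Phi$ is monotone.} Let $\eta$ be black exactly on $\gamma$. Then $\Phi\eta\leq\Phi\omega$, so $\delta$ is white in $\Phi\eta$. So is $V$, since $\eta$ is white on its $r$-neighborhood.

\emph{Case 2: $\Phi$ is reversible.} First make $\omega$ white outside $[-r,n+r)^2$, which affects neither $\gamma$ nor $\delta$. Now $\Phi\omega$ has finitely many black sites. Make those on $V$ white, and let $\eta$ be the preimage of the result. It differs from $\omega$ at finitely many sites, all in the $r$-neighborhood of $V$. These lie in the strip $[-r,n+r)\times\ZZ$ and off $\gamma$, so $\eta$ has all three properties.

This proves the claim. Let $W_n$ be the event that a white path crosses $[r,n-r)\times[-r,n+r)$ from top to bottom. Exchanging the two colors and the two coordinates in the claim shows that $f_n(\Phi\omega)=0$ on $W_n$. We also have $f_n(\omega)=1$ on $B_n$ and $f_n(\omega)=0$ on $W_n$. The two events are thus disjoint, and $f_n(\Phi\omega)=f_n(\omega)$ on their union. Finally, moving the sides of a box by a bounded amount changes its crossing probability by $o(1)$, a standard consequence of Russo--Seymour--Welsh theory. Hence $\PP(B_n)$ and $\PP(W_n)$ both tend to $1/2$, and the first alternative holds.
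\end{proof}

\appendix

\section{Arms around a pivotal block: Proof of Lemma~\ref{lem:pivotal}}\label{app:pivotal}

\begin{proof}[Proof of Lemma~\ref{lem:pivotal}]
Recoloring $b$ one site at a time, we find a coloring of $b$ for which a single site $y\in b$ is pivotal. The conclusions concern only colors outside $b$, so we may use this coloring. In each case there are four paths of alternating colors leaving $y$, disjoint apart from $y$.

In case (i), the black paths end on the left and right sides, and the white paths end on the top and bottom.

In case (ii), say for a black connection, the black paths end on the inner boundary and on $I$. By planar duality, the white paths either close up into a circuit around the hole, or end on the outer boundary outside the interior of $I$.

In case (iii), by symmetry suppose the event holds when $y$ is black, and choose four alternating arms. Then $y$ lies on one of the black arms. When $y$ is white, the sector between the two white arms that contains $y$ has no black arm. So it contains a white path joining those two arms, and this path passes through $y$. We obtain white, black, and white paths from $y$ to the inner boundary, and a black path from $y$ to the outer boundary.

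The first and third claims follow at once. For the second, the part of the domain in $D(b,v)$ is a rectangle, contained in a half-plane of the required kind. Its perimeter consists of the given boundary arc and a complementary arc. Stop each of the four paths if it reaches the complementary arc. At most one path ends on the boundary arc before doing so. This is immediate except in case (ii) with the arc on the outer boundary and disjoint from $I$. There only white paths can end on the arc, and if both did, one of the black paths would be trapped between them. The endpoints of the stopped paths have the same cyclic order as the paths have at $y$. Hence three consecutive endpoints on the complementary arc have alternating colors. The portions of these paths after their last visits to $D(b,u)$ are the required arms.
\end{proof}

\section{Routing arms to a switch: Proof of Lemma~\ref{lem:surgery}}\label{app:surgery}

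Fix a site of $b$, and let $\Gamma_j$ be the hexagonal cycle of sites at graph distance $j$ from it. Choose $j_0\geq6$ so that $b$ lies strictly inside $\Gamma_{j_0}$, and set $k=j_0+20$. Let $\Gamma=\Gamma_{k+1}$, and let $H$ be the set of sites strictly inside $\Gamma$. We take $\ell$ large enough that $H\cup\Gamma$ lies in the interior of $D(b,\ell)$.

\begin{prop}\label{prop:routing}
For any distinct $x_1,x_2,x_3,x_4\in\Gamma$ in cyclic order, there are four disjoint paths through $H\setminus b$ that join $x_1,x_3$ to the two black arcs of the switch on $\partial b$ and $x_2,x_4$ to the two white arcs.
\end{prop}

\begin{proof}
Suppose four sites of $\Gamma_j$ are given, with $j\geq6$. Each side of $\Gamma_j$ has a non-corner site that is not one of them. After deleting one such site from each side, the remaining $6(j-1)$ sites can be matched in cyclic order with adjacent sites of $\Gamma_{j-1}$, corners going to corners. Iterating gives four disjoint paths from the $x_i$ that each meet all of $\Gamma_k,\dots,\Gamma_{k-3}$.

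Choose four of the six rays through the corners of the cycles. Any three sites miss one of the four paths, one of the four rays, and one of the cycles $\Gamma_{k-3},\dots,\Gamma_k$. By Menger's theorem, four disjoint paths through these cycles join the $x_i$ to the chosen corners of $\Gamma_{k-4}$.

Next, pick one site in each arc of $\partial b$ and draw from it a horizontal or vertical ray leaving $b$. These rays are disjoint and meet $\Gamma_{j_0},\dots,\Gamma_{j_0+3}$. The same use of Menger's theorem joins the four sites to the chosen corners of $\Gamma_{j_0+4}$, by disjoint paths between $b$ and that cycle.

Between $\Gamma_{j_0+4}$ and $\Gamma_{k-4}$ we may follow the four chosen rays. We may also shift them cyclically by one place: move the paths sideways one at a time, each move along its own cycle, using one of the two free rays to hold the first path moved. Disjoint paths across an annulus preserve cyclic order, so one of these two choices sends $x_1,x_3$ to the black arcs.
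\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surgery}]
Color the hole black, and attach an extra black vertex to all sites of $I$. The resulting graph is planar, and $E$ is the event that a black path joins this vertex to the hole. Since $b$ is pivotal, $E$ holds when $H$ is all black and fails when $H$ is all white. After deleting $H$, the hole and the extra vertex thus lie in distinct black clusters $C_{\mathrm{in}}$ and $C_{\mathrm{out}}$, both of which meet $\Gamma$.

By planarity, the intersections of distinct clusters with $\Gamma$ do not interlace. Hence there is an arc $J$ of $\Gamma$, with both endpoints in $C_{\mathrm{in}}$, that contains $C_{\mathrm{in}}\cap\Gamma$ and avoids $C_{\mathrm{out}}$. For the same reason, no cluster meets both $J$ and $\Gamma\setminus J$. Let $x_2,x_4$ be the two sites of $\Gamma\setminus J$ next to the ends of $J$. They are white, since otherwise they would belong to $C_{\mathrm{in}}$. Choose $x_1\in C_{\mathrm{in}}\cap\Gamma$ and $x_3\in C_{\mathrm{out}}\cap\Gamma$.

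Take the paths of Proposition~\ref{prop:routing}, and give each the color of its starting site. With $\pi^+$ in $b$, a black path joins $x_1$ to $x_3$, so $E$ holds. With $\pi^-$ in $b$, a white path through $H$ joins $x_2$ to $x_4$. A black path from the hole to the extra vertex would have its first visit to $\Gamma$ in $J$ and its last outside $J$. Between consecutive visits it cannot leave $J$ while avoiding $H$, by the choice of $J$. It cannot do so through $H$ either, because of the white path. Hence $E$ fails.
\end{proof}

\end{document}
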